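\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\K{{\mathcal K}}
\newcommand\D{{\mathcal D}}
\newcommand\La{\Lambda}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\1{{\mathbf 1}}
\newcommand\tZ{\widetilde Z}
\newcommand\av[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\vol{vol}

\begin{document}

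\title{A Lee--Yang theorem for repulsive Kac gases in~continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a gas in continuum with a non-negative pair potential of
finite range under the Kac scaling, and locate the complex zeros of
its grand partition function on a torus, uniformly in the volume. Let
the potential be positive definite and $d\geq2$. For a small but fixed
Kac parameter, all zeros in a given bounded region of scaled
activities, outside a given neighbourhood of the point $-1/e$, are
shown to be real, negative and simple. Their density is expressed
through the Lambert function. Positive definiteness is also necessary
for this conclusion.
\end{abstract}

\section{Introduction}

The complex zeros of the grand partition function determine the
singularities of the pressure, see C.N.Yang and T.D.Lee \cite{YL}. In
a few cases the zeros are known to lie on a curve. For ferromagnetic
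lattice gases the curve is a circle \cite{LY}. For monomer--dimer
systems it is the negative half-line, by the theorem of O.J.Heilmann
and E.H.Lieb \cite{HL}, which M.Chudnovsky and P.Seymour \cite{CS}
extended to hard-core gases on claw-free graphs. Further examples and
consequences can be found in \cite{LRS}, \cite{LS}. The proofs of these
theorems are algebraic and rely on the discrete structure of the
models.

Much less is known for particles in the continuum. One-dimensional
fluids with nearest-neighbour forces were analysed by O.Penrose and
J.S.N.Elvey \cite{PE}. For repulsive pair potentials in higher
dimensions the available results describe zero-free regions. These
are the classical disc around the origin \cite{Gro}, \cite{Rue}, and
neighbourhoods of segments of the positive axis, obtained by
M.Michelen and W.Perkins \cite{MP}. The segment was recently extended
up to a spectral threshold in \cite{GJMPPS}, on the basis of
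\cite{KKO}. The threshold is infinite if $1-e^{-\beta\phi}$ is positive
definite, where $\phi$ is the potential and $\beta$ is the inverse
temperature. Such results exclude phase transitions, but they do not
say where the zeros are. For a one-component gas with a finite-range
pair potential in $\R^d$, $d\geq2$, we know of no theorem which places
the zeros on a curve.

A prediction is available for weak long-range forces, that is, for the
Kac scaling \cite{LP}, \cite{GP}. E.H.Hauge and P.C.Hemmer \cite{HH},
see also \cite{HHA}, determined distributions of zeros from analytic
continuation of the equation of state. For the mean-field repulsion,
with pressure $\rho+\rho^2/2$ and activity $z=\rho e^\rho$, this gives
the half-line $(-\infty,-1/e]$. However, convergence of the pressure
for $z>0$ does not determine the zeros. Moreover, the range of the
potential has to stay finite while the volume grows, so that the usual
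saddle point method does not apply.

In the present paper we prove this prediction for positive definite
potentials. First we show, in any dimension, that a compact set
disjoint from the half-line contains no zeros when the Kac parameter is
small (Theorem~\ref{thm:cut}). The main result is that, for $d\geq2$,
the zeros near any compact part of $(-\infty,-1/e)$ are exactly real
and simple (Theorem~\ref{thm:main}). In both statements the Kac
parameter does not depend on the volume. If the potential is not
positive definite, then zeros approach the positive axis
(Theorem~\ref{thm:conv}). We do not treat a small neighbourhood of the
edge $-1/e$, nor unbounded activities (Remark~\ref{rem:open}).

We use the Gaussian representation of A.J.F.Siegert \cite{Sie} and
expand around its saddle points, following the general scheme of
\cite{GJS}, \cite{BF}. In our case the saddle points and the masses of
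the Gaussian approximations are complex. We deal with this by
combining a rough bound for complex Gaussian integrals with the Schwarz
lemma (Proposition~\ref{prop:polymer}). The idea of deriving spatial
decay from analyticity and a high order of vanishing appears in the
work of O.Penrose and J.L.Lebowitz \cite{PL}. On the half-line two
conjugate saddle points coexist like two phases. There we use the
Pirogov--Sinai theory in the form of \cite{Zah}, \cite{BI}, \cite{BK},
and the symmetry argument behind the local Lee--Yang theorem for
lattice models of M.Biskup, C.Borgs, J.T.Chayes, L.J.Kleinwaks and
R.Koteck\'y \cite{BBCKK}, \cite{BBCK}.

\section{Repulsive gas in continuum}

\subsection{Basic facts and notation}

Distances in $\R^d$ are measured in the maximum norm. Let
$\phi:\R^d\to[0,\infty)$ be an even continuous function with compact
support. We choose the units so that
\[
\phi(x)=0\quad\text{for }|x|\geq1,\qquad \int_{\R^d}\phi(x)\,dx=1 .
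\]
Then $\hat\phi(k):=\int\phi(x)e^{-ik\cdot x}dx\leq1$. Everywhere except
in Theorem~\ref{thm:conv} we assume that $\phi$ is \emph{positive
definite}, i.e., $\hat\phi\geq0$. In particular, $\phi(0)>0$.

Let $\La=(\R/L\Z)^d$, $L>2$. For $\eps>0$ and $z\in\C$ the grand
partition function is
\begin{equation}\label{Z}
Z_{\eps,L}(z):=\sum_{n=0}^\infty\frac{(z/\eps)^n}{n!}\int_{\La^n}
\exp\Bigl\{-\eps\sum_{i<j}\phi(x_i-x_j)\Bigr\}dx_1\dots dx_n .
\end{equation}
After a dilation, this is the gas with activity $z$ and Kac potential
$\eps\phi(\eps^{1/d}x)$. The function \eqref{Z} is entire, and
$|Z_{\eps,L}(z)|\leq\exp\{|z|L^d/\eps\}$.

The letter $\phi$ also denotes the convolution operator in $L^2(\La)$.
Its eigenvalues are values of $\hat\phi$, hence $0\leq\phi\leq1$ as an
operator. For $X\subset\La$ we set $\phi_X:=\1_X\phi\1_X$; then
$\Tr\phi_X=\phi(0)\vol(X)$. We write $\|\cdot\|_X$ for the norm in
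$L^2(X)$ and $\av u_X$ for the mean of $u$ over $X$.

For $|b|<\pi$ let
\[
a_b:=-b\cot b\geq-1,\qquad
U_b(u):=\frac{u^2-b^2}2+\frac b{\sin b}(\cos u-\cos b),
\]
where the values at $b=0$ are defined by continuity. The principal
branch $W$ of the Lambert function, $We^W=z$, maps
$\C\setminus(-\infty,-1/e]$ conformally onto
$\{a+ib: |b|<\pi,\ a>a_b\}$. Its boundary values at $x<-1/e$ are
$W_\pm(x):=W(x\pm i0)=a_b\pm ib$ with some $b\in(0,\pi)$, and
$xe^{-a_b}=-b/\sin b$, see \cite{CGHJK}. The functions $W_\pm$ extend
analytically to a neighbourhood of $x$. We set $p(w):=w+w^2/2$. For each
of these branches
\begin{equation}\label{pW}
\frac d{dz}\,p(W(z))=\frac{W(z)}z .
\end{equation}

\begin{lemma}\label{lem:well}
\textup{(i)} The function $U_b$ is non-negative and vanishes only at
$\pm b$. If $b\in(0,\pi)$, then $U_b(u)\geq c(|u|-b)^2$ with $c=c(b)>0$.

\textup{(ii)} For any compact $\K\subset\C\setminus(-\infty,-1/e]$ there
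is $\delta>0$ such that
\[
\Re\bigl[W(z)(e^{-iv}-1+iv)\bigr]\leq(1-\delta)\frac{v^2}2,
\qquad z\in\K,\ v\in\R .
\]
\end{lemma}

\begin{proof}
Since $\sin u/u$ decreases on $(0,\pi]$, the even function $U_b$
decreases on $[0,|b|]$ and increases on $[|b|,\pi]$. Clearly,
$U_b(u)>U_b(\pi)$ for $u>\pi$. Together with $U_b''(b)=1+a_b>0$ for
$b\neq0$ and the quadratic growth at infinity, this gives (i). For
$W=a+ib$ we have
\[
\frac{v^2}2-\Re\bigl[W(e^{-iv}-1+iv)\bigr]=U_b(b+v)+(a-a_b)(1-\cos v).
\]
The right-hand side is positive for $v\neq0$, because $a>a_b$ and
$|2b|<2\pi$. Its ratio to $v^2/2$ tends to $1+a>0$ as $v\to0$ and to $1$
as $|v|\to\infty$, uniformly on $\K$. Now (ii) follows by compactness.
\end{proof}

We will choose a large $\ell_0\geq2$, put $N:=\lfloor L/\ell_0\rfloor$,
and divide $\La$ into $N^d$ cubic \emph{blocks} of side
$\ell=L/N\in[\ell_0,2\ell_0]$. We always assume $N\geq10$. A set $X$ of
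blocks is identified with its union, and $|X|$ is the number of blocks
in it. Two blocks \emph{touch} if their closures intersect;
connectedness refers to this relation. Let $X^+$ be the set of all
blocks touching $X$, and $\partial X:=X^+\setminus X$.

In a polymer model each polymer $\ga$ has a non-empty connected support
$S(\ga)$ and a complex weight $k(\ga)$. We assume that at most $2^{|S|}$
polymers have a given support $S$. For a set $\mathcal A$ of polymers,
$\Xi(\mathcal A)$ is the sum of $\prod k(\ga)$ over all families in
$\mathcal A$ with pairwise non-touching supports. We need the following
case of the Koteck\'y--Preiss theorem \cite{KP}.

\begin{lemma}\label{lem:KP}
There is $\kappa_0(d)$ with the following property. If
$\kappa\geq\kappa_0$ and $|k(\ga)|\leq e^{-\kappa|S(\ga)|}$ for all
$\ga$, then $\Xi(\mathcal A)=\exp\sum_{\Gamma\subset\mathcal A}k^T(\Gamma)$.
The sum is over clusters, i.e., sets $\Gamma$ of polymers whose union
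of supports $S(\Gamma)$ is connected. The number $k^T(\Gamma)$ is a
power series with real coefficients in $k(\ga)$, $\ga\in\Gamma$, and
for any block $B$
\begin{equation}\label{KP}
\sum_{\Gamma:\,B\in S(\Gamma)}|k^T(\Gamma)|\,e^{\kappa|S(\Gamma)|/2}\leq1 .
\end{equation}
\end{lemma}

The derivative $\partial\log\Xi/\partial k(\ga)$ is a ratio of two
partition functions which differ by the polymers touching $\ga$.
Therefore, for large $\kappa_0$, \eqref{KP} gives
\begin{equation}\label{KPder}
\bigl|\partial\log\Xi(\mathcal A)/\partial k(\ga)\bigr|\leq e^{|S(\ga)|}.
\end{equation}

\subsection{Gaussian representation}

Let $\xi$ be the white noise on $H=L^2(\La)$ and
$\sigma:=\phi^{1/2}\xi$. This Gaussian field has covariance
$\phi(x-y)$, so its restrictions to sets at distance at least $1$ are
independent. Expanding the exponential, we get
\begin{equation}\label{SG}
\tZ(z):=Z_{\eps,L}\bigl(ze^{-\eps\phi(0)/2}\bigr)
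=\E\exp\Bigl\{\frac z\eps\int_\La e^{-iv}dx\Bigr\},
\qquad v:=\sqrt\eps\,\sigma .
\end{equation}
The factor $e^{-\eps\phi(0)/2}$ is real and equals $1+O(\eps)$, so it is
enough to study $\tZ$.

For $X\subset\La$ we introduce the quadratic forms
\[
D_X(u):=\frac12\int_X\!\int_X\phi(x-y)|u(x)-u(y)|^2dx\,dy,\qquad
q_X(u):=\|u\|_X^2+D_X(u),
\]
and write $D_X(u,u')$ for the bilinear form on real functions. Note
that $q_X(u)\leq3\|u\|_X^2$. If $u=\phi^{1/2}f$, $f\in H$, then
\begin{equation}\label{qbound}
q_X(u)+\|u\|^2_{\La\setminus X}\leq q_\La(u)
=\bigl(f,\phi(2-\phi)f\bigr)\leq\|f\|^2 .
\end{equation}

The next lemma gives a rough bound for complex Gaussian integrals. It
is essential that its constant grows only with the set on which the
integrand depends.

\begin{lemma}\label{lem:gauss}
Let $\delta\in(0,1)$ and let $X$ be a set of blocks. Let
$\mu:\La\to\C$ vanish on $X$ and satisfy $|\mu|\leq1/\delta$,
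$\Re\mu\geq-(1-\delta)$. Let $F$ and $\nu$ be functions of $\sigma|_X$
such that $0\leq\nu\leq1$ and
$|F|\leq\nu\exp\{(1-\delta)q_X(\sigma)/2\}$. Then
\[
\Bigl|\E\Bigl[F\exp\Bigl\{-\frac12\int\mu\sigma^2dx\Bigr\}\Bigr]\Bigr|
\leq e^{C|X|}\,|\det(1+\mu\phi)|^{-1/2}\,\|\nu\|_{L^{1+1/\delta}},
\]
where $C$ depends only on $\phi$, $\ell_0$, $\delta$.
\end{lemma}

\begin{proof}
Put $Q:=1+\phi^{1/2}\mu\phi^{1/2}$. By \eqref{qbound}, the expectation
converges absolutely, and for $f$ in the complexification of $H$
\begin{equation}\label{accr}
\Re(f,Qf)\geq\delta\|f\|^2+(1-\delta)\,q_X(\phi^{1/2}f).
\end{equation}
Let $H_1$ be the closure of $\phi^{1/2}L^2(X)$, let $P$ be the projection
onto $H_1$, and let $H_2:=H_1^\perp$. Functions from $\phi^{1/2}H_2$
vanish on $X$. Hence $\sigma|_X$ depends only on $\xi_1:=P\xi$. Functions
from $\phi^{1/2}H_1$ vanish outside $X^+$, because $\phi$ has range $1$.
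Hence
\[
\|\phi^{1/2}P\|_{\rm HS}^2\leq\|\1_{X^+}\phi^{1/2}\|_{\rm HS}^2
=\phi(0)\vol(X^+)\leq C|X| .
\]

Write $Q$ as a block matrix on $H_1\oplus H_2$. By \eqref{accr},
$\|Q_{22}^{-1}\|\leq1/\delta$. The Schur complement
$Q_1:=Q_{11}-Q_{12}Q_{22}^{-1}Q_{21}$ has the form
$1+(\phi^{1/2}P)^*M(\phi^{1/2}P)$ with
$\|M\|\leq\delta^{-1}+\delta^{-3}$. Thus the trace norm of $Q_1-1$ is at
most $C|X|$, and $|\det Q_1|\leq e^{C|X|}$. For $f\in H_1$ we have
$(f,Q_1f)=(\tilde f,Q\tilde f)$ with $\tilde f=f-Q_{22}^{-1}Q_{21}f$.
Therefore \eqref{accr} holds also for $Q_1$ on $H_1$.

After integration over the $H_2$-component of $\xi$, the modulus of our
expectation becomes
\[
|\det Q_{22}|^{-1/2}\,
\bigl|\E\bigl[F e^{-(\xi_1,(Q_1-1)\xi_1)/2}\bigr]\bigr|,
\qquad \det Q_{22}=\frac{\det(1+\mu\phi)}{\det Q_1}.
\]
The modulus of the integrand is at most $\nu e^{(\xi_1,A\xi_1)/2}$, where
$A$ is the real symmetric operator of the form
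$(1-\delta)q_X(\phi^{1/2}f)-\Re(f,(Q_1-1)f)$. We have $A\leq1-\delta$, and
the trace norm of $A$ is at most $C|X|$. Since
$(1+\delta)A\leq1-\delta^2$,
\[
\E e^{(1+\delta)(\xi_1,A\xi_1)/2}=\det\bigl(1-(1+\delta)A\bigr)^{-1/2}
\leq e^{C|X|}.
\]
It remains to apply the H\"older inequality.
\end{proof}

Determinants will be compared by means of an inequality from
\cite{LSaf}.

\begin{lemma}\label{lem:trace}
Let $Y\subset S\subset\La$ and let $f\in C^2([0,1],\C)$, $f(0)=0$. Then
\[
\bigl|\Tr f(\phi_Y)-\Tr[\1_Yf(\phi_S)]\bigr|
\leq\tfrac12\|f''\|_\infty\|\1_{S\setminus Y}\phi\1_Y\|_{\rm HS}^2 .
\]
\end{lemma}

\begin{proof}
Let $e\in L^2(Y)$ be a unit eigenvector of $\phi_Y$ with eigenvalue
$\lambda$. The spectral measure of $\phi_S$ at $e$ has mean $\lambda$ and
variance $\|\1_{S\setminus Y}\phi e\|^2$. By the Taylor formula,
$|(e,f(\phi_S)e)-f(\lambda)|$ is at most $\frac12\|f''\|_\infty$ times
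this variance. We sum over an eigenbasis.
\end{proof}

\section{Zeros under the Kac scaling}

\subsection{Description of the scheme}

The constant saddle points of the integral \eqref{SG} are $v=-iW$,
where $W$ is any solution of $We^W=z$. Lemma~\ref{lem:well} shows that
off the half-line the principal branch dominates. On the half-line the
branches $W_+$ and $W_-$ give the two wells of $U_b$, which have equal
depth. Accordingly, we consider two cases and treat them together as
long as possible.

\smallskip
\noindent\textbf{Case (A).} The point $z$ belongs to a compact set
$\K\subset\C\setminus(-\infty,-1/e]$. There is one label $+$, and we set
$W_+:=W(z)$, $\chi_+:=1$.

\smallskip
\noindent\textbf{Case (B).} We have $|z-x_0|\leq\eta$, where $x_0<-1/e$ is
fixed, $W_\pm(x_0)=a\pm ib$, and $\eta$ is small. There are two labels
$\pm$, with $W_\pm=W_\pm(z)$, and
\[
\chi_\pm(m):=\Phi\bigl(\pm\eps^{-1/2}\ell^{d/2}(m+ia)\bigr).
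\]
Here $\Phi$ is the standard normal distribution function. It is entire,
$\chi_++\chi_-=1$, and, with $x_-:=\max(-x,0)$,
\begin{equation}\label{Phi}
|\Phi(x+iy)|\leq e^{y^2/2}\Phi(x)\leq e^{(y^2-x_-^2)/2}.
\end{equation}

Let $\tau$ assign a label to each block, and let $W_\tau$ be the function
on $\La$ equal to $W_{\tau(B)}$ on $B$. A block $B$ is \emph{regular} if
$\tau$ is constant on $B^+$, and \emph{irregular} otherwise. Fix a smooth
probability density $j$ supported in $|x|\leq1/4$, put
$j_\ell:=\ell^{-d}j(\cdot/\ell)$, and define
\[
g:=-i\,j_\ell*W_\tau,\qquad h:=\phi*g .
\]
Within distance $1$ of a regular block $B$ the function $g$ is constant,
and $h=g=-iW_{\tau(B)}$ on $B$. Since $\phi$ is even, $|h-g|\leq C\ell^{-2}$
everywhere.

We insert $1=\sum_\tau\prod_B\chi_{\tau(B)}(\av v_B)$ into \eqref{SG} and
apply in each term the Cameron--Martin formula
\[
\E\Psi(v)=\E\Bigl[\Psi(v+h)\exp\Bigl\{-\frac1\eps\int
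\Bigl(gv+\frac{gh}2\Bigr)dx\Bigr\}\Bigr].
\]
It extends from real to complex $g$ by analyticity, since our $\Psi$ is
entire and stays bounded under bounded imaginary shifts. This is the
reason for the choice of an entire partition of unity. We obtain
\begin{equation}\label{shifted}
\tZ(z)=\sum_\tau\exp\Bigl\{\frac1\eps\int_\La p(W_\tau)\,dx\Bigr\}\,
\E\prod_BF_B,
\end{equation}
where
\[
F_B:=\chi_{\tau(B)}(\av{v+h}_B)\exp\Bigl\{\frac1\eps\int_B
\Bigl(ze^{-i(v+h)}-gv-\frac{gh}2-p(W_\tau)\Bigr)dx\Bigr\}.
\]
On a regular block the last integrand equals $W_\tau(e^{-iv}-1+iv)$. For
small $\eps$ the factor $F_B$ is then typically close to
\[
G_B:=\exp\Bigl\{-\frac{W_{\tau(B)}}2\int_B\sigma^2dx\Bigr\}.
\]
We will expand in $F_B-G_B$. First we need a bound which is valid for
all fields and shows that irregular blocks are suppressed.

\subsection{Construction of the polymer representation}

We call a set $X$ of blocks \emph{admissible} for $\tau$ if it contains
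every irregular block which touches it. Let $n(X)$ be the number of
irregular blocks in $X$.

\begin{proposition}\label{prop:stab}
For any sufficiently large $\ell_0$ there exist $\delta\in(0,1)$ and, in
case \textup{(B)}, $\eta>0$ such that for all $\eps$, $L$, $z$, $\tau$
and all admissible $X$
\begin{equation}\label{stab}
\prod_{B\in X}|F_B|\leq2^{|X|}
\exp\Bigl\{\frac{1-\delta}2\,q_X(\sigma)-\frac\delta\eps\,n(X)\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
In case (A) this follows from Lemma~\ref{lem:well}(ii). Consider case
(B). In this proof $c$ and $C$ depend only on $\phi$, $j$ and $x_0$, and
$n=n(X)$. At $z=x_0$ we have $g=g_0-ia$, $h=h_0-ia$ with real $g_0$,
$h_0$, and $|g_0|\leq b$. Set
\[
u:=v+h_0,\qquad \hat u:=v+g_0,\qquad\text{so that}\quad
\|u-\hat u\|_X^2\leq C\ell^{d-4}n .
\]

Using $x_0e^{-a}=-b/\sin b$ and $a=a_b$, we find that at $z=x_0$ the real
part of the integrand in $F_B$ is
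\[
\frac{u^2}2-U_b(u)-g_0v-\frac{g_0h_0}2
=\frac{v^2}2-U_b(u)+\Bigl(v+\frac{h_0}2\Bigr)(h_0-g_0).
\]
Let $x\in X$, $|x-y|<1$ and $g_0(x)\neq g_0(y)$. Then $y$ lies in an
irregular block touching $X$, so $y\in X$. Consequently,
$\int_Xf(h_0-g_0)dx=-D_X(f,g_0)$ for any real $f\in L^2(X)$. The integral
of the last display over $X$ is therefore
\[
\frac12q_X(v)-\int_XU_b(u)\,dx-\frac12D_X(\hat u)
+\frac12\|u-\hat u\|_X^2 .
\]
When $x_0$ is replaced by $z$, the integrand changes by at most
$C\eta v^2$ on regular blocks and by at most $C\eta(1+v^2)$ on irregular
ones.

The argument of $\Phi$ in $F_B$ is
$\eps^{-1/2}\ell^{d/2}\bigl(\tau(B)\av u_B+O(\eta)\bigr)$. By
\eqref{Phi},
\[
\eps\log\frac{|\chi_{\tau(B)}|}2
\leq-\frac{\ell^d}4\bigl(\tau(B)\av u_B\bigr)_-^2+C\eta\ell^d .
\]
For a regular block the last term may be replaced by $C\eta\|v\|_B^2$.
Indeed, if $|\av v_B|>b/2$, then $\ell^d\leq C\|v\|_B^2$. Otherwise
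$\tau(B)\av u_B\geq b/2$, and for small $\eta$ the bound \eqref{Phi},
applied to the opposite label, gives
\begin{equation}\label{chi1}
|1-\chi_{\tau(B)}|\leq e^{-c/\eps}\leq1 .
\end{equation}
Altogether,
\begin{equation}\label{sum1}
\eps\sum_{B\in X}\log\frac{|F_B|}2\leq\frac12q_X(v)-c\,\mathcal E
+C\ell^{d-4}n+C\eta\bigl(\|v\|_X^2+\ell^dn\bigr),
\end{equation}
where we have used Lemma~\ref{lem:well}(i), replaced $u$ by $\hat u$, and
set
\[
\mathcal E:=\bigl\||\hat u|-b\bigr\|_X^2+D_X(\hat u)
+\ell^d\sum_{B\in X}\bigl(\tau(B)\av{\hat u}_B\bigr)_-^2 .
\]

Let $Y$ be a block or a union of two blocks with a common face. Then
\begin{equation}\label{poinc}
\|\hat u-\av{\hat u}_Y\|_Y^2\leq C\ell^2D_Y(\hat u).
\end{equation}
To see this, divide $Y$ into cubes of a small side of order one. As
$\phi\geq c$ near the origin, $D_Y$ controls the variances inside the
cubes and the differences of the means over adjacent cubes. Then
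\eqref{poinc} follows from the discrete Poincar\'e inequality in a box.

For $m=\av{\hat u}_B$ we have
\[
|m-\tau(B)b|\leq\bigl||m|-b\bigr|+2(\tau(B)m)_-,\qquad
\ell^{d/2}\bigl||m|-b\bigr|\leq\|\hat u-m\|_B+\bigl\||\hat u|-b\bigr\|_B .
\]
Hence $\sum_{B\in X}\|\hat u-\tau(B)b\|_B^2\leq C\ell^2\mathcal E$. Next,
if $B\in X$ is irregular, then $B^+$ contains two blocks $B'$, $B''$ with
a common face and labels $+$ and $-$. They are irregular, so they belong
to $X$. By \eqref{poinc} for their union,
\[
\ell^d\leq C\bigl(\|\hat u-b\|_{B'}^2+\|\hat u+b\|_{B''}^2
+\ell^2D_{B'\cup B''}(\hat u)\bigr).
\]
Each pair serves at most $3^d$ blocks $B$, thus
$\ell^dn\leq C\ell^2\mathcal E$. Finally, $v=\hat u-\tau(B)b$ on regular
blocks and $|v|\leq|\hat u-\tau(B)b|+2b$ on irregular ones. As a result,
\[
\mathcal E\geq c\ell^{-2}\bigl(\|v\|_X^2+\ell^dn\bigr).
\]
For large $\ell_0$, and then small $\eta$, the last two terms in
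\eqref{sum1} are absorbed by half of the negative term. Since
$q_X(v)\leq3\|v\|_X^2$ and $q_X(v)=\eps q_X(\sigma)$, we get \eqref{stab}.
\end{proof}

We define the weight of a block with a given label by
\begin{equation}\label{theta}
\log\theta_\pm:=\frac{\ell^d}\eps\,p(W_\pm)
-\frac1{2N^d}\Tr\log(1+W_\pm\phi).
\end{equation}
Since $\Re W_\pm>-1$, the second term and its derivative in $z$ are
$O(\ell^d)$, uniformly in $L$.

\begin{proposition}\label{prop:polymer}
For any $\kappa>0$ there exist $\ell_0$, $\eps_0$ and, in case
\textup{(B)}, $\eta$ such that for $\eps<\eps_0$ and all $L\geq10\ell_0$
\begin{equation}\label{polymer}
\tZ(z)=\sum_\tau\prod_B\theta_{\tau(B)}\sum_{\mathcal S}
\prod_{S\in\mathcal S}\zeta(S,\tau),\qquad
|\zeta(S,\tau)|\leq e^{-2\kappa|S|}.
\end{equation}
Here $\mathcal S$ runs over the families of pairwise non-touching
connected sets which cover all irregular blocks. The weight
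$\zeta(S,\tau)$ depends only on $S$ and $\tau|_S$, is invariant under
translations by blocks, and is analytic in $z$. In case \textup{(B)},
replacing $z$ by $\bar z$ and reversing all labels turns $\theta$ and
$\zeta$ into their complex conjugates.
\end{proposition}

\begin{proof}
Fix $\delta_0>0$ and a bounded open rectangle $\Omega\subset\C$,
$\Omega\supset[0,1]$, such that $\Re(tW_\pm)\geq-1+\delta_0$ for
$t\in\Omega$ and all $z$ in $\K$, or in a fixed small disc around $x_0$.
Map $\Omega$ conformally onto the unit disc so that $0$ goes to $0$. Let
$\varrho<1$ be the modulus of the image of $1$. Note that $\varrho$ does
not depend on $\ell_0$.

\emph{Step 1: the expansion.} Put $f_B:=F_B-G_B$ for regular blocks and
$f_B:=F_B$ for irregular ones. Let $X$ be admissible, and let
$S'\supset X$ be such that all blocks of $S'\setminus X$ are regular. For
$t\in\Omega$ define
\begin{align*}
J_t(X,S'):={}&\E\Bigl[\prod_{B\in X}f_B\,
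\exp\Bigl\{-\frac t2\int_{S'\setminus X}W_\tau\sigma^2dx\Bigr\}\Bigr]\\
&\times\exp\Bigl\{\frac12\sum_{B\in S'}
\Tr\bigl[\1_B\log(1+tW_{\tau(B)}\phi_{S'})\bigr]\Bigr\},\\
I_t(X,S):={}&\sum_{X\subset S'\subset S}(-1)^{|S\setminus S'|}J_t(X,S').
\end{align*}
By \eqref{shifted} and the M\"obius inversion,
\[
\tZ=\sum_\tau\prod_B\theta_{\tau(B)}\sum_XJ_1(X,\La)
=\sum_\tau\prod_B\theta_{\tau(B)}\sum_X\sum_{S\supset X}I_1(X,S),
\]
where $X$ runs over all sets containing the irregular blocks. As $\phi$
has range $1$, both $J_t$ and $I_t$ factorize over the connected
components of $S$. On a component which does not meet $X$ the label is
constant, so $J_t=1$ for all its subsets, and $I_t=0$. This gives the
identity in \eqref{polymer} with
\[
\zeta(S,\tau):=\sum_XI_1(X,S),
\]
the sum being over non-empty $X\subset S$ containing all irregular blocks
of $S$. These sets $X$ are admissible. The blocks of $\partial S$ are
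regular, so their labels are determined by $\tau|_S$. Translation
invariance is clear. The conjugation symmetry follows from the change
$\sigma\mapsto-\sigma$, since $g$ and $h$ turn into $-\bar g$ and
$-\bar h$.

\emph{Step 2: a rough bound.} We claim that
\begin{equation}\label{rough}
|J_t(X,S')|\leq\alpha_\eps^{|X|},\qquad t\in\Omega,
\end{equation}
where $\alpha_\eps\to0$ as $\eps\to0$ for fixed $\ell_0$, uniformly in all
other data. We decrease $\delta$ from Proposition~\ref{prop:stab} so that
$\delta\leq\delta_0$ and $|tW_\pm|\leq1/\delta$ on $\Omega$. Put
$\nu_B:=|f_B|/(|F_B|+|G_B|)$ for regular blocks and
$\nu_B:=e^{-\delta/\eps}$ for irregular ones. Expand the product of
$|F_B|+|G_B|$ over the regular blocks of $X$. We have
$|G_B|\leq\exp\{(1-\delta)\|\sigma\|_B^2/2\}$, and removing regular blocks
preserves admissibility. Hence \eqref{stab} yields
\[
\prod_{B\in X}|f_B|\leq4^{|X|}e^{(1-\delta)q_X(\sigma)/2}
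\prod_{B\in X}\nu_B .
\]
This bound also shows that $J_t$ is analytic in $t$ and $z$.

For a regular block, $F_B/G_B$ is $\chi_{\tau(B)}$ times the exponential
of a quantity bounded by $C\int_B\sigma^2\min(1,\sqrt\eps|\sigma|)dx$. By
\eqref{chi1}, $\nu_B\to0$ in probability, uniformly in $z$ and $\ell$.
Moreover, $\nu_B\leq1$, and $X$ contains at least $3^{-d}|X|$ pairwise
non-touching blocks, for which the $\nu_B$ are independent. Thus
$\|\prod_{B\in X}\nu_B\|_{L^{1+1/\delta}}\leq o(1)^{|X|}$.

Now apply Lemma~\ref{lem:gauss} with $\mu=tW_\tau\1_{S'\setminus X}$. Let
$Y_\pm$ be the parts of $S'\setminus X$ with labels $\pm$. They do not
touch, so $\det(1+\mu\phi)=\prod_\pm\det(1+tW_\pm\phi_{Y_\pm})$. By
Lemma~\ref{lem:trace},
\[
\bigl|\Tr\log(1+tW_\pm\phi_{Y_\pm})
-\Tr[\1_{Y_\pm}\log(1+tW_\pm\phi_{S'})]\bigr|
\leq C\|\1_X\phi\|_{\rm HS}^2\leq C|X| .
\]
Each block of $X$ contributes at most $C$ to the sum of traces in $J_t$.
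Hence the determinant and the second factor of $J_t$ cancel up to
$e^{C|X|}$. This proves \eqref{rough}.

\emph{Step 3: the order of vanishing at $t=0$.} Call a finite
configuration of points \emph{linked} if each of its points can be joined
to $X$ through points of the configuration by steps of length less than
$1$. Let $T:=\int_{S'\setminus X}W_\tau\sigma^2dx$ and
$f:=\prod_{B\in X}f_B$. We write $J_t(X,S')$ as the product of
$\E[fe^{-tT/2}]/\E e^{-tT/2}$ and a second factor.

The coefficient of $t^k$ in the first factor is an integral over
$(S'\setminus X)^k$ which involves the joint cumulant of
$f,\sigma(x_1)^2,\dots,\sigma(x_k)^2$. By independence, the cumulant
vanishes unless $x_1,\dots,x_k$ are linked. The coefficient of $t^k$ in
the logarithm of the second factor is
\[
\frac{(-1)^k}{2k}\int_{(S')^k}\phi(x_1-x_2)\cdots\phi(x_k-x_1)
\Bigl[\prod_{i=1}^k(W_\tau\1_{\La\setminus X})(x_i)-W_\tau(x_1)^k\Bigr]dx .
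\]
If the product of the $\phi$'s is non-zero and no $x_i$ lies in $X$, then
all $x_i$ have the same label and the bracket vanishes. So here, too, only
linked configurations contribute.

Consequently, the coefficient of $t^k$ in $J_t(X,S')$ is the integral over
$(S')^k$ of a function which does not depend on $S'$ and is supported on
linked configurations. The alternating sum $I_t(X,S)$ retains only the
configurations which meet every block of $S\setminus X$. If
$B\in S\setminus X^+$, then a chain from $B$ to $X$ has at least $\ell$
points in $B^+$. Each point belongs to $3^d$ sets $B^+$. Therefore
$I_t(X,S)$ vanishes at $t=0$ to order at least $\ell(3^{-d}|S|-|X|)$.

\emph{Step 4: the Schwarz lemma.} By Steps 2 and 3,
\[
|I_1(X,S)|\leq2^{|S|}\alpha_\eps^{|X|}\varrho^{\ell(3^{-d}|S|-|X|)},
\qquad
|\zeta(S,\tau)|\leq
\bigl[2\varrho^{3^{-d}\ell}(1+\alpha_\eps\varrho^{-\ell})\bigr]^{|S|}.
\]
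We choose $\ell_0$ with $4\varrho^{3^{-d}\ell_0}\leq e^{-2\kappa}$, then
$\eta$ and $\delta$ from Proposition~\ref{prop:stab}, and finally $\eps_0$
such that $\alpha_\eps\leq\varrho^{2\ell_0}$ for $\eps<\eps_0$.
\end{proof}

\begin{theorem}\label{thm:cut}
Let $d\geq1$, let $\phi$ be positive definite, and let
$\K\subset\C\setminus(-\infty,-1/e]$ be compact. There exist $\eps_0$,
$L_0$ such that for $\eps<\eps_0$ and $L\geq L_0$ the function
$Z_{\eps,L}$ has no zeros in $\K$. Moreover, uniformly in such $\eps$, $L$
and in $z\in\K$,
\[
Z_{\eps,L}(z)=\exp\Bigl\{\frac{L^d}\eps
\Bigl(W(z)+\frac{W(z)^2}2+O(\eps)\Bigr)\Bigr\}.
\]
\end{theorem}

\begin{proof}
We use case (A) for a compact neighbourhood of $\K$ and
$\kappa=\kappa_0$. Then \eqref{polymer} reads $\tZ=\theta_+^{N^d}\Xi$. By
Lemma~\ref{lem:KP}, $\Xi\neq0$ and $|\log\Xi|\leq N^d$. It remains to use
\eqref{theta} and \eqref{SG}.
\end{proof}

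\subsection{Reality of the zeros}

In case (B) the formula \eqref{polymer} is a contour model with two
phases. Its weights depend on $L$, and we need constants which are uniform
in $\eps$. Therefore we give the argument of \cite{Zah}, \cite{BK},
\cite{BBCKK} in the form required here.

\begin{proposition}\label{prop:real}
Let $d\geq2$ and $x_0<-1/e$. There exist $\eta$, $\eps_0$, $L_0$ such that
for $\eps<\eps_0$ and $L\geq L_0$ all zeros of $\tZ$ in $|z-x_0|<\eta/4$
are real and simple. Their number in any real interval $I$ inside this
disc is
\begin{equation}\label{count}
\frac{L^d}{\pi\eps}\Bigl(\int_I\frac{\Im W_+(x)}{|x|}\,dx+O(\eps)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:polymer} with a large $\kappa=\kappa(d)$
and use the variable
\[
w:=\frac{2b\ell^d}{\eps|x_0|}\,(z-x_0),\qquad y:=\Im w .
\]
A prime denotes $d/dw$. Let $\D$ be the disc $|z-x_0|<\eta/2$. By
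\eqref{pW}, \eqref{theta} and the Cauchy estimate, for small $\eta$ and
then small $\eps$ we have on $\D$
\begin{equation}\label{der}
\bigl|(\log\theta_+-\log\theta_-)'+i\bigr|\leq\tfrac1{10},\qquad
|\zeta'(S,\tau)|\leq e^{-2\kappa|S|}.
\end{equation}
By symmetry, $|\theta_+|=|\theta_-|$ for $y=0$. Hence
$|\theta_-|\leq|\theta_+|$ for $y\geq0$.

\emph{Step 1: contours.} A \emph{contour} $\ga$ is a pair $(S,\tau|_S)$
which occurs in \eqref{polymer}; we write $S=S(\ga)$. Let
$\diam\ga\leq|S|$ be the side, in blocks, of the smallest cube containing
$S$. The contour is \emph{small} if $\diam\ga\leq N/3$, and \emph{large}
otherwise.

We recall the standard geometry, see \cite[Chapter~7]{FV}, \cite{BK}. The
complement of a small contour has one exterior component. The other
components form $\Int\ga$, and $|\Int\ga|\leq|S|\diam\ga$. As $d\geq2$, in
each component the blocks touching $S$ form a connected set. They are
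regular and thus have a common label. The exterior label is the
\emph{type} of $\ga$, and the other labels split $\Int\ga$ into
$\Int_\pm\ga$. By the same connectedness, a configuration of small
contours has one label outside all its contours and their interiors. The
same is true within each component of the complement of the large
contours.

A small contour is \emph{in} $V$ if $(S\cup\Int\ga)^+\subset V$. Let
$Z_\pm(V)$ be the sum of $\prod_{B\in V}\theta_{\tau(B)}\prod\zeta$ over
the configurations of small contours in $V$ with outer label $\pm$. Put
\[
k_\pm(\ga):=\zeta(\ga)\prod_{B\in S}\frac{\theta_{\tau(B)}}{\theta_\pm}
\cdot\frac{Z_\mp(\Int_\mp\ga)}{Z_\pm(\Int_\mp\ga)}
\]
for $\ga$ of type $\pm$. If the denominators are non-zero for all such
contours in $V$, then successive summation over external contours gives
$Z_\pm(V)=\theta_\pm^{|V|}\,\Xi_\pm(V)$. Here $\Xi_\pm(V)$ is the polymer
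partition function of the contours of type $\pm$ in $V$ with weights
$k_\pm$.

Consider any translation invariant weights $|k(\ga)|\leq e^{-\kappa|S|}$
on small contours of one type, and let $s(k):=N^{-d}\log\Xi(\La)$. Then
\begin{equation}\label{surface}
|s(k)|\leq1,\qquad\bigl|\log\Xi(V)-s(k)|V|\bigr|\leq|\partial V| .
\end{equation}
Indeed, the difference comes from the clusters $\Gamma$ which meet $V$ and
contain a contour not in $V$. Such a cluster is within $|S(\Gamma)|+1$
blocks of $\partial V$, and \eqref{KP} applies. Also by \eqref{KP}, the
clusters containing a contour of diameter greater than $n$ contribute at
most $e^{-\kappa(n+1)/2}$ to $s(k)$.

\emph{Step 2: short contours near the real axis.} Let $n\geq0$ be an
integer. We claim that, in the part of $\D$ where $n|y|\leq1$, all small
contours with $\diam\ga\leq n$ satisfy
\begin{equation}\label{short}
|k_\pm(\ga)|\leq e^{-\kappa|S|},\qquad|k_\pm'(\ga)|\leq e^{-\kappa|S|}.
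\end{equation}
Note that, by \eqref{KPder}, these bounds imply $|(\log\Xi)'|\leq|V|/10$
for the partition function of such contours in $V$. We use induction on
$\diam\ga$. The contours in $\Int\ga$ have smaller diameters. Hence the
last fraction in $k_\pm(\ga)$ is analytic and non-zero, and its
logarithmic derivative is at most $2|\Int\ga|$ in modulus. By symmetry the
fraction has modulus $1$ for $y=0$. So its modulus is at most
$e^{2|\Int\ga|/n}\leq e^{2|S|}$. Together with \eqref{der}, this bounds
both quantities in \eqref{short} by $(1+4|S|^2)e^{(4-2\kappa)|S|}$, and
the claim follows.

Let $\psi_\pm^{(n)}$ be $\log\theta_\pm+s(k)$ for the weights $k_\pm$
restricted to $\diam\ga\leq n$, and let
$\Delta_n:=\psi_+^{(n)}-\psi_-^{(n)}$. For $n|y|\leq1$ we obtain
\begin{equation}\label{Delta}
|\Delta_n'+i|\leq\tfrac3{10},\qquad
\Delta_n(\bar w)=-\overline{\Delta_n(w)} .
\end{equation}

\emph{Step 3: stability of the phase $+$.} Fix $w\in\D$ with $y>0$ and let
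$n:=\lfloor1/y\rfloor$. Put $\bar k(\ga):=k_+(\ga)$ if this number is
defined and at most $e^{-\kappa|S|}$ in modulus, and $\bar k(\ga):=0$
otherwise. Let $\psi:=\Re(\log\theta_++s(\bar k))$. By Step~2 and
$y>1/(n+1)$,
\[
\psi-\Re\psi_-^{(n)}\geq\frac y2-2e^{-\kappa(n+1)/2}\geq\frac y4 .
\]
We prove by induction on $|V|$ that $\bar k=k_+$ for all contours of type
$+$ in $V$, and
\begin{equation}\label{upper}
|Z_\pm(V)|\leq e^{\psi|V|+2|\partial V|}.
\end{equation}

For $\ga$ in $V$ we have $\partial\Int_\pm\ga\subset S$. The induction
hypothesis and \eqref{surface} give
$|k_+(\ga)|\leq e^{(3-2\kappa)|S|}$. Thus $\bar k(\ga)=k_+(\ga)$, and
\eqref{upper} holds for $Z_+$.

In $Z_-(V)$ fix the family $\mathcal G$ of external contours of diameter
greater than $n$, and let
$\Ext:=V\setminus\bigcup_{\ga\in\mathcal G}(S\cup\Int\ga)$. The remaining
contours outside the interiors have diameter at most $n$ and lie in
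$\Ext$. By \eqref{surface}, the sum over them is bounded by
\[
\exp\Bigl\{\Bigl(\psi-\frac y4\Bigr)|\Ext|+|\partial V|
+\sum_{\ga\in\mathcal G}|S(\ga)|\Bigr\}.
\]
In the interiors we use the induction hypothesis, and on the supports
$|\theta_\pm|\leq e^{\psi+1}$. This gives
\begin{equation}\label{minus}
|Z_-(V)|\leq e^{\psi|V|+|\partial V|}\sum_{\mathcal G}e^{-y|\Ext|/4}
\prod_{\ga\in\mathcal G}e^{(6-2\kappa)|S(\ga)|}.
\end{equation}
Following \cite{Zah}, consider the auxiliary weights $e^{-\kappa|S|}$ on
the small contours of type $-$ and diameter greater than $n$. Their
partition function $\Xi^*$ has $0\leq s^*\leq y/8$. Summing over external
contours and using \eqref{surface} twice, we get
\[
e^{s^*|V|+|\partial V|}\geq\Xi^*(V)\geq\sum_{\mathcal G}
\prod_{\ga\in\mathcal G}e^{-(\kappa+1)|S(\ga)|+s^*|\Int\ga|}.
\]
Hence
$\sum_{\mathcal G}e^{-y|\Ext|/8}\prod e^{-(\kappa+2)|S(\ga)|}\leq e^{|\partial V|}$,
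and \eqref{minus} implies
\begin{equation}\label{minus2}
|Z_-(V)|\leq e^{\psi|V|+2|\partial V|}\max_{\mathcal G}
\exp\Bigl\{-\frac y8|\Ext|-\sum_{\ga\in\mathcal G}|S(\ga)|\Bigr\}.
\end{equation}
This completes the induction. In particular, $|Z_+(\La)|=e^{\psi N^d}$.

\emph{Step 4: large contours.} We have $\tZ=Z_+(\La)+Z_-(\La)+Z_*$, where
$Z_*$ collects the configurations with large contours. If these contours
are fixed, their complement splits into parts $V_\pm$ according to the
labels, and the sum over small contours is $Z_+(V_+)Z_-(V_-)$. By
\eqref{upper}, each large contour then carries a factor at most
$e^{(5-2\kappa)|S|}$ relative to $e^{\psi N^d}$. As $|S|>N/3$, for $y>0$
and large $N$
\begin{equation}\label{large}
|Z_*|\leq\bigl(\exp\{N^de^{-\kappa N/3}\}-1\bigr)|Z_+(\La)|
\leq e^{-N}|Z_+(\La)| .
\end{equation}
For $V=\La$ we have $|\Ext|+N\sum_{\mathcal G}|S(\ga)|\geq N^d$. So if
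$y\geq1/N$, then \eqref{minus2} gives
$|Z_-(\La)|\leq e^{-N^{d-1}/8}|Z_+(\La)|$, and $\tZ\neq0$. By symmetry,
$\tZ$ has no zeros in $\D$ with $|y|\geq1/N$.

\emph{Step 5: the strip $|y|<1/N$.} Here Step~2 applies with $n=N$, that
is, to all small contours. Put $\vartheta:=iN^d\Delta_N/2$. By
\eqref{Delta}, $\vartheta(\bar w)=\overline{\vartheta(w)}$ and
$\Re\vartheta'\geq N^d/3$. Hence $\vartheta$ is injective on the convex
set $\D\cap\{|y|<1/N\}$ and expands distances at least $N^d/3$ times. By
\eqref{large}, symmetry and continuity,
\[
\tZ\exp\Bigl\{-\frac{N^d}2\bigl(\psi_+^{(N)}+\psi_-^{(N)}\bigr)\Bigr\}
=2\cos\vartheta+r,\qquad|r|\leq e^{-N+|\Im\vartheta|}.
\]
For large $N$, every zero $w_0$ with $|z-x_0|<\eta/4$ thus satisfies
$|\vartheta(w_0)-\vartheta_m|<1/2$ for some $\vartheta_m=\pi(m+\frac12)$.
In particular, $|\Im w_0|\leq2N^{-d}$. The disc $|w-w_0|\leq5N^{-d}$ lies
in the strip, since $d\geq2$, and its image covers the disc
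$|\vartheta-\vartheta_m|\leq1$. By the Rouch\'e theorem the latter disc
contains exactly one zero, counted with multiplicity. As the zeros are
symmetric with respect to the real axis, $w_0$ is real and simple.

By the same argument there is a zero near each
$\vartheta_m\in\vartheta(I)$. So the number of zeros in $I$ is the length
of $\vartheta(I)$ divided by $\pi$, up to $O(1)$. On the real axis
$\vartheta=-\eps^{-1}L^d\Im p(W_+)+O(L^d)$, and \eqref{pW} gives
\eqref{count}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $\phi\geq0$ be continuous, compactly supported and
positive definite, with $\int\phi\,dx=1$. For any $R>0$ and $r>0$ there
exist $\eps_0>0$ and $L_0$ such that, for all $\eps<\eps_0$ and all
$L\geq L_0$, every zero of $Z_{\eps,L}$ in the set
\[
\K_{R,r}:=\{z\in\C:|z|\leq R,\ |z+1/e|\geq r\}
\]
is real, simple and less than $-1/e$. The number of zeros in an interval
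$I\subset[-R,-1/e-r]$ is given by \eqref{count}, uniformly in $L$.
\end{theorem}

\begin{proof}
Cover $\K_{R,r}\cap(-\infty,-1/e]$ by finitely many discs
$|z-x_0|<\eta/8$, with $\eta=\eta(x_0)$ from
Proposition~\ref{prop:real}. For small $\eps$ this proposition describes
the zeros of $Z_{\eps,L}$ in these discs, since the rescaling in
\eqref{SG} preserves reality and changes the integral in \eqref{count} by
$O(\eps)$. The rest of $\K_{R,r}$ is a compact subset of
$\C\setminus(-\infty,-1/e]$. By Theorem~\ref{thm:cut} it contains no
zeros.
\end{proof}

\subsection{Further considerations}

Let us show that positive definiteness cannot be omitted. The mechanism
is the instability of the uniform density known from the mean-field
theory of freezing, cf.\ \cite{KM}, \cite{GP}.

\begin{theorem}\label{thm:conv}
Let $d\geq1$ and let $\phi\geq0$ be even, continuous and compactly
supported, with $\int\phi\,dx=1$. Suppose that $\hat\phi(k)<0$ for some
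$k$, and let $z_*>0$ satisfy $W(z_*)\hat\phi(k)<-1$. Then the distance
between $[0,z_*]$ and the zeros of $Z_{\eps,L}$ tends to $0$ as
$\eps\to0$ and $L\to\infty$. Hence the conclusions of
Theorems~\ref{thm:cut} and~\ref{thm:main} hold only for positive definite
$\phi$.
\end{theorem}

\begin{proof}
Otherwise a fixed open rectangle containing $[0,z_*]$ is free of zeros
along some sequence $\eps\to0$, $L\to\infty$. There the functions
$P_{\eps,L}:=\eps L^{-d}\log Z_{\eps,L}$ satisfy $P_{\eps,L}(0)=0$ and
$\Re P_{\eps,L}\leq|z|$, so they form a normal family. By the Mayer
expansion, the $n$-th Taylor coefficient of $P_{\eps,L}$ is
$\eps^{1-n}/n!$ times a sum over connected graphs on $n$ vertices, with
factors $e^{-\eps\phi}-1$ on the edges. Only trees survive in the limit,
and they give $(-1)^{n-1}n^{n-2}/n!$. These are the Taylor coefficients of
$p(W(z))$. Therefore $P_{\eps,L}(z_*)\to p(W_*)$, where $W_*:=W(z_*)$.

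On the other hand, the Jensen inequality for the Poisson process with
intensity $\rho(x)/\eps$ gives
\[
P_{\eps,L}(z_*)\geq\frac1{L^d}\int_\La
\rho\Bigl(1+\log\frac{z_*}\rho-\frac12\,\phi*\rho\Bigr)dx .
\]
Take $\rho(x)=W_*(1+\alpha\cos k_L\cdot x)$ with $k_L\in(2\pi/L)\Z^d$,
$k_L\to k$. The right-hand side tends to
\[
p(W_*)-\frac{\alpha^2W_*}4\bigl(1+W_*\hat\phi(k)\bigr)+O(\alpha^3),
\]
which exceeds $p(W_*)$ for small $\alpha>0$. This is a contradiction.
\end{proof}

\begin{example}
The parameter $\eps$ may also be read as an inverse temperature. The
function $(1-\|x\|_2)_+^\nu$ is positive definite on $\R^d$ for
$\nu\geq(d+1)/2$, see \cite{Ask}. Thus, after normalization,
Theorem~\ref{thm:main} applies at high temperatures to harmonic spheres
($\nu=2$) and Hertzian spheres ($\nu=5/2$) in dimensions two and three. In
any dimension $d\geq2$ it applies to balls whose pair energy is
proportional to the volume of their overlap.
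\end{example}

\begin{remark}
Let $r<1/e$, $R>1$, and fix $\eps<\eps_0$ in Theorem~\ref{thm:main}. The
interior of $\K_{R,r}\setminus(-\infty,-1/e]$ is simply connected and free
of zeros. Each Taylor coefficient of $L^{-d}\log Z_{\eps,L}$ at the origin
is independent of $L$ for large $L$. Hence, by the normal family argument
used above, the infinite-volume pressure extends analytically to this
whole domain.
\end{remark}

\begin{remark}\label{rem:open}
The number $\eps_0$ depends on $R$ and $r$, so we do not prove that all
zeros of $Z_{\eps,L}$ are real. At $z=-1/e$ the two wells of $U_b$ merge
and $1+W\phi$ ceases to be invertible; this is the Yang--Lee edge, and our
estimates do not hold near it. The proof also uses the periodic boundary
conditions and the finite range of $\phi$. For $d=1$ we obtain
Theorem~\ref{thm:cut}, but not the reality of the zeros.
\end{remark}

\begin{thebibliography}{99}

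\bibitem{Ask} R.~Askey, \emph{Radial characteristic functions}, Technical
Report 1262, Mathematics Research Center, University of Wisconsin, 1973.

\bibitem{BBCKK} M.~Biskup, C.~Borgs, J.T.~Chayes, L.J.~Kleinwaks,
R.~Koteck\'y, Partition function zeros at first-order phase transitions: a
general analysis, \emph{Comm. Math. Phys.} \textbf{251} (2004), 79--131.

\bibitem{BBCK} M.~Biskup, C.~Borgs, J.T.~Chayes, R.~Koteck\'y, Partition
function zeros at first-order phase transitions: Pirogov--Sinai theory,
\emph{J. Stat. Phys.} \textbf{116} (2004), 97--155.

\bibitem{BI} C.~Borgs, J.Z.~Imbrie, A unified approach to phase diagrams
in field theory and statistical mechanics, \emph{Comm. Math. Phys.}
\textbf{123} (1989), 305--328.

\bibitem{BK} C.~Borgs, R.~Koteck\'y, A rigorous theory of finite-size
scaling at first-order phase transitions, \emph{J. Stat. Phys.}
\textbf{61} (1990), 79--119.

\bibitem{BF} D.C.~Brydges, P.~Federbush, Debye screening, \emph{Comm.
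Math. Phys.} \textbf{73} (1980), 197--246.

\bibitem{CS} M.~Chudnovsky, P.~Seymour, The roots of the independence
polynomial of a clawfree graph, \emph{J. Combin. Theory Ser. B}
\textbf{97} (2007), 350--357.

\bibitem{CGHJK} R.M.~Corless, G.H.~Gonnet, D.E.G.~Hare, D.J.~Jeffrey,
D.E.~Knuth, On the Lambert $W$ function, \emph{Adv. Comput. Math.}
\textbf{5} (1996), 329--359.

\bibitem{FV} S.~Friedli, Y.~Velenik, \emph{Statistical Mechanics of
Lattice Systems}, Cambridge University Press, 2017.

\bibitem{GP} D.J.~Gates, O.~Penrose, The van der Waals limit for classical
systems I, III, \emph{Comm. Math. Phys.} \textbf{15} (1969), 255--276;
\textbf{17} (1970), 194--209.

\bibitem{GJS} J.~Glimm, A.~Jaffe, T.~Spencer, A convergent expansion about
mean field theory I, II, \emph{Ann. Physics} \textbf{101} (1976),
610--669.

\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik,
W.~Perkins, L.~Schiller, Uniqueness, analyticity and mixing for Gibbs
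point processes via spectral gaps, arXiv:2606.28009 (2026).

\bibitem{Gro} J.~Groeneveld, Two theorems on classical many-particle
systems, \emph{Phys. Lett.} \textbf{3} (1962), 50--51.

\bibitem{HH} E.H.~Hauge, P.C.~Hemmer, On the Yang--Lee distribution of
roots, \emph{Physica} \textbf{29} (1963), 1338--1344.

\bibitem{HL} O.J.~Heilmann, E.H.~Lieb, Theory of monomer-dimer systems,
\emph{Comm. Math. Phys.} \textbf{25} (1972), 190--232.

\bibitem{HHA} P.C.~Hemmer, E.H.~Hauge, J.O.~Aasen, Distribution of zeros
of the grand partition function, \emph{J. Math. Phys.} \textbf{7} (1966),
35--39.

\bibitem{KM} J.G.~Kirkwood, E.~Monroe, Statistical mechanics of fusion,
\emph{J. Chem. Phys.} \textbf{9} (1941), 514--526.

\bibitem{KKO} Y.~Kondratiev, T.~Kuna, N.~Ohlerich, Spectral gap for
Glauber type dynamics for a special class of potentials, \emph{Electron.
J. Probab.} \textbf{18} (2013), no.~42.

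\bibitem{KP} R.~Koteck\'y, D.~Preiss, Cluster expansion for abstract
polymer models, \emph{Comm. Math. Phys.} \textbf{103} (1986), 491--498.

\bibitem{LSaf} A.~Laptev, Yu.~Safarov, Szeg\H{o} type limit theorems,
\emph{J. Funct. Anal.} \textbf{138} (1996), 544--559.

\bibitem{LP} J.L.~Lebowitz, O.~Penrose, Rigorous treatment of the van der
Waals--Maxwell theory of the liquid-vapor transition, \emph{J. Math.
Phys.} \textbf{7} (1966), 98--113.

\bibitem{LRS} J.L.~Lebowitz, D.~Ruelle, E.R.~Speer, Location of the
Lee--Yang zeros and absence of phase transitions in some Ising spin
systems, \emph{J. Math. Phys.} \textbf{53} (2012), 095211.

\bibitem{LS} J.L.~Lebowitz, J.A.~Scaramazza, A note on Lee--Yang zeros in
the negative half-plane, \emph{J. Phys.: Condens. Matter} \textbf{28}
(2016), 414004.

\bibitem{LY} T.D.~Lee, C.N.~Yang, Statistical theory of equations of state
and phase transitions II, \emph{Phys. Rev.} \textbf{87} (1952), 410--419.

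\bibitem{MP} M.~Michelen, W.~Perkins, Analyticity for classical gasses via
recursion, \emph{Comm. Math. Phys.} \textbf{399} (2023), 367--388.

\bibitem{PE} O.~Penrose, J.S.N.~Elvey, The Yang--Lee distribution of zeros
for a classical one-dimensional fluid, \emph{J. Phys. A} \textbf{1}
(1968), 661--674.

\bibitem{PL} O.~Penrose, J.L.~Lebowitz, On the exponential decay of
correlation functions, \emph{Comm. Math. Phys.} \textbf{39} (1974),
165--184.

\bibitem{Rue} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results},
Benjamin, 1969.

\bibitem{Sie} A.J.F.~Siegert, Partition functions as averages of
functionals of Gaussian random functions, \emph{Physica} \textbf{26}
(1960), S30--S35.

\bibitem{YL} C.N.~Yang, T.D.~Lee, Statistical theory of equations of state
and phase transitions I, \emph{Phys. Rev.} \textbf{87} (1952), 404--409.

\bibitem{Zah} M.~Zahradn\'ik, An alternate version of Pirogov--Sinai
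theory, \emph{Comm. Math. Phys.} \textbf{93} (1984), 559--581.

\end{thebibliography}

\end{document}
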